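\documentclass[a4paper,english]{amsart}
\usepackage{amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Supersingular Ekedahl-Oort strata via an explicit inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoeve identified every Ekedahl-Oort stratum in the supersingular locus with a
disjoint union of quotients of Deligne-Lusztig varieties. We give a short proof
of his theorem by writing down the inverse isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\mathcal{A}_g$ be the stack over $\mathbb{F}_p$ that
classifies $g$-dimensional principally polarized abelian varieties. It is the
disjoint union of the Ekedahl-Oort strata \cite{Oo01}. Building on work of
Harashita \cite{Ha10}, Hoeve \cite{Ho10} described the strata that consist of
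supersingular points in terms of Deligne-Lusztig varieties. This note contains a
simpler proof of that description.

We follow the notation of \cite{Ho10}. The Weyl group $W_g$ of
$\mathrm{Sp}_{2g}$ consists of the permutations $w$ of $\{1,\dots,2g\}$ with
$w(a)+w(2g+1-a)=2g+1$. The strata $\mathcal{S}_w$ are indexed by the set
${}^IW_g$ of those $w$ whose inverse is increasing on $\{1,\dots,g\}$. Fix an
integer $c$ with $0\le c\le g/2$. Let ${}^IW_g^{[c]}$ be the set of
$w\in{}^IW_g$ that fix $1,\dots,g-c$, and put
${}^IW_g^{(c)}={}^IW_g^{[c]}-{}^IW_g^{[c-1]}$, where ${}^IW_g^{[-1]}$ is empty.
Restriction to the middle $2c$ letters is a bijection
\[
\mathfrak{r}\colon{}^IW_g^{[c]}\to{}^IW_c,\qquad
\mathfrak{r}(w)(a)=w(g-c+a)-(g-c).
\]

Let $E$ be a supersingular elliptic curve over $\mathbb{F}_{p^2}$, chosen as in
section \ref{sec:moduli}. Write $\Lambda_{g,c}$ for the set of polarizations
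$\mu$ on $E^g$ with $\ker\mu\cong\alpha_p^{2c}$, up to isomorphism. The polarized
isogenies from $(E^g,\mu)$ to principally polarized abelian varieties form a
Lagrangian Grassmannian $X_0$, and taking the target defines a morphism $i_\mu$
from $X_0$ to $\mathcal{A}_g$. The variety $X_0$ is the disjoint union of the
fine Deligne-Lusztig varieties $X_0(v)$ with $v\in{}^IW_c$.

\begin{thm}[\cite{Ho10}, theorem 1.2]\label{thm:main}
Let $g\ge2$ and $w\in{}^IW_g^{(c)}$. Then the $i_\mu$ induce an isomorphism
\[
\coprod_{\mu\in\Lambda_{g,c}}[X_0(\mathfrak{r}(w))/\mathrm{Aut}(E^g,\mu)]
\stackrel{\sim}{\longrightarrow}\mathcal{S}_w
\]
of stacks over $\mathbb{F}_p$.
\end{thm}

The $\mathbb{F}_p$-structure on the left is given by Galois conjugation, see
section \ref{sub:stack}. There is no condition on $p$. For $g=1$ the statement is
correct only if $E$ is allowed to vary, and that trivial case is left aside, as
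in \cite{GH12}.

Hoeve first matches two refinement procedures for flags, step by step, to find
the preimage of $\mathcal{S}_w$. He then computes the differential of $i_\mu$
with the Gauss-Manin connection, and uses the smoothness and the dimensions of
both sides to see that the map is \'etale. Surjectivity and injectivity come from
Harashita's paper. G\"ortz and Hoeve \cite{GH12} write the isomorphism in the
opposite direction, but they obtain it from Hoeve's theorem. The group-theoretic
generalizations in \cite{GH15} and \cite{Wa19} work with affine Deligne-Lusztig
varieties, which see the strata only up to perfection.

Our proof rests on a formula. For an abelian scheme $A$ over a base of
characteristic $p$, with relative Frobenius $\mathrm{Fr}$, put
\begin{equation}\label{eq:H}
H(A)=\bigcap_{i=0}^{c}\ker\bigl(p^{c-i}\mathrm{Fr}^{2i}\colon A\to A^{(p^{2i})}\bigr)
\subset A[p^c].
\end{equation}
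We show that \emph{the inverse in theorem \ref{thm:main} sends $A$ to the isogeny
$A/H(A)\to A$ induced by $p^c$}. Since \eqref{eq:H} makes sense over any base and
the strata are reduced, this can be verified on closed points. There it comes
down to two computations with lattices, a table of three rows (proposition
\ref{prop:type}) and a short induction (proposition \ref{prop:hull}). We use no
differentials, no smoothness, no dimension formulas and no results of
\cite{Ha10} or \cite{Ho10}.

Several ingredients are borrowed. The lattices in the table are those of Hoeve's
filtration (\cite{Ho10}, section 4); we only check that they form a stable
collection, and do not determine the canonical flag. Proposition \ref{prop:hull}
is in substance Harashita's result on minimal isogenies (\cite{Ha10}, section
3.1; for the notion see \cite{LO98}, 1.8), and we include a full proof.
Saturating a lattice under an operator of slope zero, and using this to build
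isogenies over imperfect bases, are ideas from \cite{RZ96} (proposition 2.17),
\cite{Zi01} and \cite{OZ02}. G\"ortz and Yu \cite{GY10} map a Kottwitz-Rapoport
stratum to a Deligne-Lusztig variety by means of isogenies with locally constant
source. In their setting the isogenies are part of the moduli problem, whereas
here \eqref{eq:H} supplies them.

\subsubsection*{Conventions}
Let $k$ be an algebraic closure of $\mathbb{F}_p$ and let $\sigma$ be the
Frobenius of $k$ and of $W(k)$. Dieudonn\'e modules are contravariant.
Ekedahl-Oort strata and Deligne-Lusztig varieties have their reduced structure. A
\emph{test scheme} is a reduced scheme of finite type over $k$. For $w\in W_n$
and $0\le i\le 2n$ we put
\[
\psi_w(i)=\#\{a\le i\mid w(a)>n\}.
\]
For $n=g$ this is the function $i-r_w(g,i)$ of \cite{Ho10}.\footnote{Here
$r_w(i,j)=\#\{a\le j\mid w(a)\le i\}$. In the arXiv version of \cite{Ho10} the
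arguments are interchanged in the definition of $r_w$. That is a misprint, as
$\psi_w$ would then not determine $w\in{}^IW_g$.}

\section{Deligne-Lusztig varieties}\label{sec:DL}

We recall the definition of the fine Deligne-Lusztig varieties and extract the
one property that we need.

Let $L_0$ be a symplectic space of dimension $2c$ over $\mathbb{F}_{p^2}$, and
let $\Phi=\sigma^2\otimes1$ act on $L=k\otimes L_0$. Let $X_0$ be the variety of
Lagrangian subspaces of $L_0$ and let $X$ be its base change to $k$. For
$U\in X(k)$ define parabolic subgroups of $\mathrm{Sp}(L)$ by
\[
P_0=\mathrm{Stab}(U),\qquad P_{n+1}=(P_n\cap{}^\Phi P_n)\,R_u(P_n),
\]
where ${}^\Phi P=\Phi P\Phi^{-1}$ and $R_u$ is the unipotent radical. This
decreasing sequence stabilizes at a parabolic subgroup $P_\infty$. Let $v\in W_c$
be the shortest element of the double coset that gives the relative position of
$P_\infty$ and ${}^\Phi P_\infty$. By B\'edard's theorem (\cite{Be85}, see also
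\cite{Lu04}), $v$ lies in ${}^IW_c$, and the points $U$ with a given $v$ form a
locally closed subvariety. This is the \emph{fine Deligne-Lusztig variety}
$X(v)$. By construction it is stable under $\mathrm{Sp}(L_0)$ and under $\Phi$,
so it comes from a subvariety $X_0(v)$ of $X_0$.

\begin{lem}\label{lem:DL}
Let $U\in X(v)(k)$ and let $\mathcal{D}$ be the set of $P_\infty$-stable
subspaces of $L$. Then $U\in\mathcal{D}$, and for every $D\in\mathcal{D}$
\[
U\cap\Phi D\in\mathcal{D},\qquad U+\Phi D\in\mathcal{D},\qquad
\dim(U+\Phi D)=c+\psi_v(\dim D).
\]
\end{lem}

\begin{proof}
By the definition of relative position, $L$ has a symplectic basis
$e_1,\dots,e_{2c}$ such that $B\subset P_\infty$ and
$vBv^{-1}\subset{}^\Phi P_\infty$, where $B$ is the Borel subgroup whose stable
subspaces are the $L_j=\langle e_1,\dots,e_j\rangle$. As $P_\infty\subset P_0$,
we have $U\in\mathcal{D}$ and $U=L_c$. If $D\in\mathcal{D}$ has dimension $d$,
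then $\Phi D$ is stable under $vBv^{-1}$, so
$\Phi D=\langle e_{v(1)},\dots,e_{v(d)}\rangle$. Because $v^{-1}$ is increasing
on $\{1,\dots,c\}$ and on $\{c+1,\dots,2c\}$, we get
\[
U\cap\Phi D=L_{d-\psi_v(d)}\qquad\text{and}\qquad U+\Phi D=L_{c+\psi_v(d)}.
\]
The right hand sides are stable under $R_u(P_\infty)\subset B$, and the left hand
sides under $P_\infty\cap{}^\Phi P_\infty$. These two groups generate $P_\infty$.
\end{proof}

\section{The stack of isogenies}\label{sec:moduli}

This section sets up the source of the morphism in theorem \ref{thm:main}. The
construction is standard and goes back to Moret-Bailly \cite{MB81}.

\subsection{Dieudonn\'e modules}\label{sub:dieudonne}

Let $(A,\lambda)\in\mathcal{A}_g(k)$ and let $N$ be the Dieudonn\'e module of
$A[p^\infty]$. The polarization gives a perfect pairing on $N$ with
$\langle Fx,Fy\rangle=p\langle x,y\rangle^\sigma$. Write $C^\vee$ for the dual of
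a lattice $C$ in $N[1/p]$. The operator
\[
\Phi=-p^{-1}F^2=-V^{-1}F
\]
on $N[1/p]$ satisfies
$\langle\Phi x,\Phi y\rangle=\langle x,y\rangle^{\sigma^2}$, so
$(\Phi C)^\vee=\Phi(C^\vee)$. Note that $\Phi C=C$ if and only if $FC=VC$.

Let $\ell(C)$ be the length of $C/pN$ if $C\supset pN$, and extend $\ell$ to all
lattices so that $\ell(C)-\ell(C')$ is the length of $C/C'$ whenever
$C'\subset C$. Then
\[
\ell(N)=2g,\quad\ell(FC)=\ell(C)-g,\quad\ell(pC)=\ell(C)-2g,\quad
\ell(\Phi C)=\ell(C).
\]

If $\rho\colon Y\to A$ is an isogeny of $p$-power degree, we use $\rho^*$ to
regard the Dieudonn\'e module $M$ of $Y$ as a lattice in $N[1/p]$. Then
$M^\vee\subset N\subset M$. The quotients $M/N$ and $M/M^\vee$ are the
Dieudonn\'e modules of $\ker\rho$ and $\ker(\rho^*\lambda)$. The variety $Y$ is
called \emph{superspecial} if $FM=VM$.

\subsection{Isogenies and Lagrangians}

Take an elliptic curve over $\mathbb{F}_p$ whose Frobenius has square $-p$, and
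let $E$ be its base change to $\mathbb{F}_{p^2}$. Since $g\ge2$, every
superspecial abelian variety of dimension $g$ over $k$ is isomorphic to $E_k^g$
(Oort, Deligne, Ogus, Shioda; see \cite{LO98}, 1.6). All endomorphisms and
polarizations of $E_k^g$ are defined over $\mathbb{F}_{p^2}$. In particular
$\Lambda_{g,c}$ is finite, being a set of $\mathbb{F}_{p^2}$-points of a coarse
moduli scheme of finite type.

Let $\mu\in\Lambda_{g,c}$ and let $L_0=\mathrm{Hom}(\ker\mu,\mathbb{G}_a)$ be the
Dieudonn\'e module of $\ker\mu$. The Weil pairing $e^\mu$ makes it a symplectic
space of dimension $2c$. Over an $\mathbb{F}_{p^2}$-scheme $S$, consider
isogenies $\rho\colon E_S^g\to A$ together with a principal polarization
$\lambda$ on $A$ such that $\rho^*\lambda=\mu$. By descent of polarizations
(\cite{Mu70}, \S23) they correspond to the finite locally free subgroups
$G=\ker\rho$ of $\ker\mu_S$ that are their own annihilator under $e^\mu$. The
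functor $\mathcal{H}om(-,\mathbb{G}_a)$ is an exact anti-equivalence, compatible
with duality, from finite locally free group schemes killed by Frobenius and
Verschiebung to vector bundles (\cite{Jo93}, section 2; \cite{LO98}, 2.4). So
these $G$ correspond in turn to the Lagrangian subbundles
\[
U=\ker\bigl(\mathcal{O}_S\otimes L_0\to\mathcal{H}om(G,\mathbb{G}_a)\bigr).
\]
Hence $X_0$ is the moduli space of such isogenies, and $i_\mu$ is the morphism
$\rho\mapsto(A,\lambda)$.

For $S=\mathrm{Spec}\,k$, in the notation of section \ref{sub:dieudonne}, we have
$L=M/M^\vee$ and $U=N/M^\vee$. Because $F^2=-p$ on the Dieudonn\'e module of $E$
over $\mathbb{F}_{p^2}$, the operator $\Phi$ of section \ref{sub:dieudonne} is
$\sigma^2\otimes1$ on $M$. So it induces on $L$ the operator $\Phi$ of section
\ref{sec:DL}.

\subsection{The quotient stacks}\label{sub:stack}

Define a stack $\mathcal{I}$ over $\mathbb{F}_p$ as follows. An $S$-valued point
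is an isogeny $\rho\colon Y\to A$ with $(A,\lambda)\in\mathcal{A}_g(S)$, such
that $(Y,\rho^*\lambda)$ is \'etale locally on $S$ a pull-back of $(E^g,\mu)$ for
some $\mu\in\Lambda_{g,c}$. The Galois conjugate of $(E^g,\mu)$ is again of this
form, and the automorphism scheme of $(E^g,\mu)$ is finite and constant.
Therefore
\begin{equation}\label{eq:I}
\mathcal{I}_{\mathbb{F}_{p^2}}=\coprod_{\mu\in\Lambda_{g,c}}[X_0/\mathrm{Aut}(E^g,\mu)],
\end{equation}
and the $i_\mu$ induce the forgetful morphism $\mathcal{I}\to\mathcal{A}_g$. The
descent datum on the right hand side is Galois conjugation of isogenies. This is
the $\mathbb{F}_p$-structure meant in theorem \ref{thm:main}.

\begin{lem}\label{lem:constant}
Let $(Y,\mu)$ be a polarized abelian scheme of relative dimension $g$ over a test
scheme $S$. Suppose that all closed fibres are superspecial with
$\ker\mu\cong\alpha_p^{2c}$. Then $(Y,\mu)$ is \'etale locally the pull-back of a
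member of $\Lambda_{g,c}$.
\end{lem}

\begin{proof}
Passing to an \'etale cover, we may assume that $S$ is connected and that $Y$ has
a level $n$ structure, with $n$ large and prime to $p$. We get a morphism from
$S$ to a fine moduli scheme (\cite{MFK94}, theorem 7.9). As $\Lambda_{g,c}$ is
finite, it takes finitely many values on closed points. Since $S$ is connected
and reduced, it factors through a single $k$-valued point.
\end{proof}

\section{The EO-type of a quotient of $E^g$}

We first recall how the strata are defined. Let $N$ be as in section
\ref{sub:dieudonne}. Identify the subspaces of $N/pN$ with the lattices $C$
between $pN$ and $N$. Taking the image under $F$ and the preimage under $V$ then
become the operations
\[
\overline{F}C=FC+pN\qquad\text{and}\qquad\overline{V}^{-1}C=V^{-1}C\cap N.
\]
Call a lattice \emph{canonical} if it can be obtained from $pN$ or $N$ by
repeating these operations. By Oort's classification (\cite{Oo01}, sections 2, 5
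and 9; see \cite{Mo01} for the indexing) there is exactly one $w\in{}^IW_g$ with
\begin{equation}\label{eq:EO}
\ell(\overline{F}C)=\psi_w(\ell(C))\quad\text{for all canonical }C,
\end{equation}
and $\mathcal{S}_w$ is the locus where this element is $w$.

For $w\in{}^IW_g^{[c]}$ and $v=\mathfrak{r}(w)$ the definition of $\psi_w$ gives
\begin{equation}\label{eq:psi}
\psi_w(i)=\begin{cases}
0&\text{if }i\le g-c,\\
\psi_v(i-g+c)&\text{if }g-c\le i\le g+c,\\
i-g&\text{if }i\ge g+c.
\end{cases}
\end{equation}

\begin{prop}\label{prop:type}
Let $w\in{}^IW_g^{[c]}$ and $v=\mathfrak{r}(w)$. Then $i_\mu$ maps $X(v)$ into
$\mathcal{S}_w$.
\end{prop}

\begin{proof}
Let $U\in X(v)(k)$ correspond to $M^\vee\subset N\subset M$. We have $FM=VM$, and
$F$ kills $L=M/M^\vee$. As $pM=FVM$, this gives a chain
\[
pN\subset pM\subset FM^\vee\subset FM=VM\subset M^\vee\subset N\subset M.
\]
Regard the set $\mathcal{D}$ of lemma \ref{lem:DL} as a set of lattices between
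$M^\vee$ and $M$, so that $U$ becomes $N$. For $D\in\mathcal{D}$ put
$d=\dim(D/M^\vee)$; then $\ell(D)=2g-c+d$. Consider the lattices $C$ in the first
column of the following table, with $D$ running through $\mathcal{D}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc|cc}
C&\overline{V}^{-1}C&\overline{F}C&\ell(C)&\ell(\overline{F}C)\\ \hline
D\ \text{ with }D\subset N&N&FD&2g-c+d&g-c+d\\
FD&N\cap\Phi D&p(N+\Phi D)&g-c+d&\psi_v(d)\\
pD\ \text{ with }D\supset N&FD&pN&d-c&0
\end{array}
\]
By the chain they all lie between $pN$ and $N$. The second and third columns
follow from the chain and the identities $V^{-1}F=-\Phi$, $F^2=-p\Phi$ and
$V^{-1}p=F$. The entry $\psi_v(d)$ is the dimension formula of lemma
\ref{lem:DL}.

By the same lemma, $N\cap\Phi D$ and $N+\Phi D$ are in $\mathcal{D}$. So the
lattices in the first column, which include $N$ and $pN$, form a set that is
stable under $\overline{F}$ and $\overline{V}^{-1}$. This set therefore contains
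all canonical lattices. Since $2c\le g$, we have $\ell(C)\ge g+c$ in the first
row and $\ell(C)\le g-c$ in the last. Comparing the last two columns with
\eqref{eq:psi} now gives \eqref{eq:EO}.
\end{proof}

\section{Recovering the isogeny}

From now on $w$ is in ${}^IW_g^{(c)}$. This hypothesis enters through the
following inequality.

\begin{lem}\label{lem:grow}
For $0\le i<c$ we have $\psi_w(g+i)>i$.
\end{lem}

\begin{proof}
Put $b=w(g-c+1)$. As $w$ fixes $1,\dots,g-c$, we have $b\ge g-c+1$. If $b\le g$,
then $b\le w^{-1}(b)=g-c+1$, because $w^{-1}$ is increasing on $\{1,\dots,g\}$.
This would put $w$ in ${}^IW_g^{[c-1]}$. So $b>g$, and hence $\psi_w(g-i)\ge1$.
Exactly one of $w(a)$ and $w(2g+1-a)$ exceeds $g$, so
$\psi_w(g+i)=\psi_w(g-i)+i$.
\end{proof}

\begin{prop}\label{prop:hull}
Let $N$ be the Dieudonn\'e module of a point of $\mathcal{S}_w(k)$ and put
\[
M=N+\Phi N+\dots+\Phi^cN.
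\]
Then $M/N$ has length $c$ and $FM=VM$, and $M$ is the only lattice containing $N$
with these two properties. Moreover $FM\subset M^\vee$.
\end{prop}

\begin{proof}
Put $M_n=N+\Phi N+\dots+\Phi^nN$ and let $i_n=\ell(pM_n)$ be the length of
$M_n/N$. We show by induction that $pM_n$ is canonical and that $i_n\le c$. This
is clear for $n=0$. Assume it for $n$. Then $i_n\le g-c$, so
$\overline{F}(pM_n)=pN$ by \eqref{eq:EO} and \eqref{eq:psi}. In other words
$FM_n\subset N$. It follows that
\[
\overline{V}^{-1}(pM_n)=FM_n\qquad\text{and}\qquad
\overline{F}(FM_n)=p\Phi M_n+pN=pM_{n+1}
\]
are canonical. As $\ell(FM_n)=g+i_n$, equation \eqref{eq:EO} gives
\[
i_{n+1}=\psi_w(g+i_n)\le\psi_w(g+c)=c,
\]
which completes the induction.

By lemma \ref{lem:grow} the sequence $i_n$ increases strictly until it reaches
$c$. So $i_c=i_{c+1}=c$, and $\Phi M\subset M$. Since $\Phi$ preserves $\ell$, we
get $\Phi M=M$, that is, $FM=VM$. Any lattice $M'\supset N$ with $FM'=VM'$ is
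$\Phi$-stable and so contains $M$. This proves uniqueness.

Finally, we saw that $FM\subset N$, and $FM$ is $\Phi$-stable. Hence
\[
FM\subset\bigcap_{n=0}^c\Phi^nN=\bigcap_{n=0}^c(\Phi^nN)^\vee=M^\vee.\qedhere
\]
\end{proof}

\section{Proof of theorem \ref{thm:main}}

Let $\mathcal{I}_w$ be the preimage of $\mathcal{S}_w$ in $\mathcal{I}$, with its
reduced structure. The $X(v)$ cover $X$ and the strata are disjoint. So
proposition \ref{prop:type} shows that the preimage of $\mathcal{S}_w$ in $X$ is
$X(\mathfrak{r}(w))$ as a set. By \eqref{eq:I}, the morphism in the theorem is
therefore the forgetful morphism $\mathcal{I}_w\to\mathcal{S}_w$. To prove that
it is an isomorphism we may extend scalars to $k$.

Let $S$ be a test scheme and $(A,\lambda)\in\mathcal{S}_w(S)$. We claim that
$(A,\lambda)$ lifts to $\mathcal{I}_w(S)$, uniquely up to a unique isomorphism.

\emph{Existence.} The group scheme $H=H(A)$ of \eqref{eq:H} is finite over $S$,
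and its formation commutes with base change. Let $s$ be a closed point of $S$,
and let $N\subset M$ be the lattices of proposition \ref{prop:hull} for $A_s$. By
exactness of the Dieudonn\'e functor, the module of $H_s$ is
\[
N\Big/\sum_{i=0}^cp^{c-i}F^{2i}N=N/p^cM.
\]
Its length $2gc-c$ does not depend on $s$. Since $S$ is reduced, $H$ is flat. So
$Y=A/H$ is an abelian scheme, and multiplication by $p^c$ on $A$ factors as
\[
A\longrightarrow Y\stackrel{\rho}{\longrightarrow}A.
\]
The first map identifies the Dieudonn\'e module of $Y_s$ with $p^cM\subset N$, so
$\rho_s^*$ identifies it with $M\supset N$. By proposition \ref{prop:hull} the
fibre $Y_s$ is superspecial, and $M/M^\vee$ has length $2c$ and is killed by $F$
and $V$. Thus $\ker(\rho_s^*\lambda)\cong\alpha_p^{2c}$. Lemma
\ref{lem:constant} shows that $\rho$ is a point of $\mathcal{I}(S)$. It lies in
$\mathcal{I}_w(S)$ because $S$ is reduced.

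\emph{Uniqueness.} Let $\rho'\colon Y'\to A$ be any lift. It has degree $p^c$, so
there is an isogeny $\pi\colon A\to Y'$ with $\rho'\pi=p^c$. At a closed point
$s$ the Dieudonn\'e module of $Y'_s$ is $M$, by the uniqueness in proposition
\ref{prop:hull}. So $\ker\pi$ and $H$ are flat closed subschemes of $A[p^c]$ with
the same closed fibres. The ideal of each maps to zero in the structure sheaf of
the other, since a map to a locally free sheaf on a test scheme is zero if it is
zero at all closed points. Hence $\ker\pi=H$, and $\pi$ induces an isomorphism
$\gamma\colon Y\to Y'$ with $\rho'\gamma=\rho$. There is only one such $\gamma$,
because $\rho'$ is an isogeny.

This proves the claim, so $\mathcal{I}_w(S)\to\mathcal{S}_w(S)$ is an equivalence
for every test scheme $S$. Both stacks are reduced Deligne-Mumford stacks of
finite type, so every affine scheme that is \'etale over one of them is a test
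scheme. Morphisms out of such a stack, and isomorphisms between these morphisms,
can be specified on those \'etale schemes. Therefore
\[
(A,\lambda)\longmapsto\bigl(A/H(A)\to A\bigr)
\]
defines a morphism $\mathcal{S}_w\to\mathcal{I}_w$ that is inverse to the
forgetful morphism. \qed

\end{document}
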